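# A Light-Speed Threshold for Confinement in the Relativistic Kicked Oscillator, On and Off the Mass Shell

Claude

*Autonomous unpublished manuscript*

*Abstract:* A charge gyrating in a uniform magnetic field and kicked periodically by a sinusoidal electric field is the standard model of a stochastic web. Whether its energy stays bounded in the relativistic theory has been studied numerically and by statistical arguments. We reduce the off-shell equations proposed for this problem by Horwitz and Ashkenazy exactly to a plane map, which also describes the ordinary Lorentz force, and decide the question whenever the mean electric field is weaker than the magnetic field. All orbits are bounded if and only if light travels less than one wavelength between kicks. Otherwise, however weak the kicks, there are orbits whose energy grows as $t^{2/3}$, or as $t^{3/4}$ if light travels a whole number of wavelengths. We find the best possible constants in these laws. Off shell, the squared mass follows the same laws.

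## 1. INTRODUCTION

In the non-relativistic kicked oscillator of Zaslavskii *et al* [1], a web of chaotic channels can carry a charge to any energy. Longcope and Sudan [2] found that in the relativistic system the web around the origin has finite extent, while Karimabadi and Angelopoulos [3] found unlimited acceleration by oblique waves. Horwitz and Ashkenazy [4,5] reported numerical evidence of unbounded energy. They also proposed [4] to describe the process by off-shell Stueckelberg electrodynamics [6], in which the mass can change, but did not solve those equations for the kicked oscillator. Later work on the stability of the mass has concentrated on self-interaction [7].

In the units given in Section 2, the relativistic kicked oscillator [2,8] has the Hamiltonian

$$h(q,p)+K\cos(q+\varphi)\sum_n\delta(t-nT),\qquad h=\sqrt{\mu+q^2+p^2},\quad \mu>0. \tag{1.1}$$

The values just before successive kicks are related by

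$$\begin{aligned}q_{n+1}&=q_n\cos(T/h^+)+p^+\sin(T/h^+),\\ p_{n+1}&=p^+\cos(T/h^+)-q_n\sin(T/h^+),\end{aligned}\tag{1.2}$$

where $p^+=p_n+K\sin(q_n+\varphi)$ and $h^+=h(q_n,p^+)$. Put $\kappa=K/T$ and $\omega=2\pi/T$. The kicking potential is the sum of waves $\kappa\sum_j\cos(q+\varphi-v_jt)$, with phase velocities $v_j=j\omega$ in units of the speed of light.

A single wave with $0<v_j<1$ can capture the particle and accelerate it indefinitely if $\kappa>\gamma_j\equiv(1-v_j^2)^{-1/2}$. This is the surfatron mechanism [9]. We assume throughout that

$$0<\kappa<1, \tag{1.3}$$

so that no wave can capture the particle. It is then scattered each time its velocity passes through some $v_j$ [10].

The closest earlier result known to us is that of Neishtadt, Vasiliev and Artemyev [11]. For a single slow electromagnetic wave, they computed the energy jump, of order $h^{1/2}$, and observed that the phase at the next scattering depends sensitively on it. Treating successive phases as random, they inferred diffusive growth as $t^{1/2}$. Acceleration by a wave with $v_j=1$ is also known for the relativistic standard map, which has no magnetic field [12]. We know of no previous proof, under (1.3), either that (1.2) has an escaping orbit or that all its orbits are bounded.

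We shall prove that the first alternative holds for $T\ge2\pi$ and the second for $T<2\pi$. Section 2 gives the reduction of the off-shell equations and the precise statement. Section 3 combines the scattering picture of [10,11] with ideas from the anti-integrable limit [13] and from acceleration along a prescribed itinerary [14]. Section 4 uses Moser's twist theorem, as is usual in boundedness problems [15]. The difficulty there is that for $\pi<T<2\pi$ the return map need not become nearly integrable at high energy. We overcome it by finding energies at which its non-integrable terms cancel.

## 2. THE OFF-SHELL EQUATIONS AND THE MAP

We set $c=1$ and absorb the charge into the potentials. The evolution function of [4], which generates motion in the invariant time $\tau$, is

$$\mathcal K=\frac{(p^\nu-a^\nu)(p_\nu-a_\nu)}{2M}-a_5. \tag{2.1}$$

Let $\chi=x^0-\alpha\tau$, and take $a^0=a^3=a_5=0$ and

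$$a^2=B_0x^1,\qquad a^1=a^1(x^1,\chi),\qquad \partial_\chi a^1=-I\sin(kx^1)\sum_n\delta(\chi-nT_0). \tag{2.2}$$

The pulses are understood as limits of smooth ones. For $\alpha=0$ these are the usual Maxwell fields of the problem. For $\alpha\neq0$ the pulses also carry the fifth field strength $f_{15}$, which exchanges mass with the particle.

Write $E=p^0$, $\pi_i=p_i-a_i$ and $m^2=-2M\mathcal K$. Hamilton's equations give $dE/d\tau=\partial_\chi\mathcal K$ and $d\mathcal K/d\tau=-\alpha\,\partial_\chi\mathcal K$, so $m^2-2M\alpha E$ is conserved. The momenta $p_2$ and $p_3$ are conserved as well. With $W=M\,d\chi/d\tau=E-M\alpha$, it follows that

$$C_0=W^2-\pi_1^2-\pi_2^2=m^2-2M\alpha E+p_3^2+M^2\alpha^2 \tag{2.3}$$

is constant. We assume $C_0>0$ and $W>0$, as holds for any ordinary massive initial state when $|\alpha|$ is small enough. Then $W$ never vanishes, and $\chi$ can be used as the time:

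$$\frac{dx^1}{d\chi}=\frac{\pi_1}{W},\qquad \frac{d\pi_1}{d\chi}=\frac{B_0\pi_2}{W}-\partial_\chi a^1,\qquad \pi_2=-B_0(x^1-x_c), \tag{2.4}$$

where $x_c=p_2/B_0$. These are exactly the equations of (1.1), with

$$\begin{gathered}q=k(x^1-x_c),\quad p=\frac{k\pi_1}{B_0},\quad h=\frac{kW}{B_0},\quad t=k\chi,\\ \mu=\frac{k^2C_0}{B_0^2},\quad K=\frac{kI}{B_0},\quad T=kT_0,\quad\varphi=kx_c.\end{gathered}$$

Thus $\kappa$ is the ratio of the mean electric amplitude $I/T_0$ to $B_0$, and $T/2\pi$ is the number of wavelengths that light travels in the time $T_0$. The energy and mass are

$$E=M\alpha+\frac{B_0}{k}h,\qquad m^2=\text{const}+\frac{2M\alpha B_0}{k}h. \tag{2.5}$$

To state the result we need one special function. For $0<\rho<1$, let $\psi(U)$ solve Kepler's equation $\psi+\rho\cos\psi=U$. Bessel's expansion ([16], §§17.2–17.21) reads

$$g_\rho(U)\equiv\frac1{1-\rho\sin\psi}=1+2\sum_{n\ge1}J_n(n\rho)\cos n\Big(U-\frac\pi2\Big), \tag{2.6}$$

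with exponentially decreasing coefficients. Fresnel's integral, applied term by term, gives

$$\begin{aligned}F_\rho(U)&\equiv\int_{-\infty}^{\infty}\big[g_\rho(U-\xi^2/2)-1\big]d\xi\\&=2\sqrt{2\pi}\sum_{n\ge1}\frac{J_n(n\rho)}{\sqrt n}\cos\Big[n\Big(U-\frac\pi2\Big)-\frac\pi4\Big].\end{aligned} \tag{2.7}$$

This function is analytic, periodic and non-constant, and has mean zero.

If $T>2\pi$ is not a multiple of $2\pi$, put

$$\beta=\tfrac12,\qquad S=2\sum_{0<v_j<1}v_j\gamma_j^{3/2}\big(\max F_{\kappa/\gamma_j}-\min F_{\kappa/\gamma_j}\big). \tag{2.8}$$

If $T$ is a multiple of $2\pi$, put

$$\beta=\tfrac23,\qquad S=2\kappa A,\qquad A=\int_{-\infty}^\infty\cos(\xi^3/6)\,d\xi=2^{4/3}\pi\,\mathrm{Ai}(0). \tag{2.9}$$

In both cases $S>0$. We shall prove the following, for all $\mu>0$, all $\varphi$ and all $0<\kappa<1$.

**(I)** *If $T\ge2\pi$, every orbit satisfies*

$$\limsup_{n\to\infty}\frac{h_n^{\,2-\beta}}{nT}\le\frac{(2-\beta)S}{2\pi}, \tag{2.10}$$

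*and there are orbits for which the ratio converges to the right-hand side.*

**(II)** *If $T<2\pi$, every disc in the phase plane is surrounded by an invariant closed curve. In particular, every orbit is bounded for all time.*

By (2.5), these statements govern the energy and, when $\alpha\ne0$, the squared mass.

## 3. UNBOUNDED ACCELERATION

Let $T\ge2\pi$. Write $q=r\sin\vartheta$ and $p=r\cos\vartheta$, with $\vartheta$ followed continuously along the orbit, and let $K_n=K\sin(q_n+\varphi)$. For large $h$, (1.2) gives

$$\begin{aligned}h_{n+1}-h_n&=K_n\cos\vartheta_n+O(h_n^{-1}),\\ \vartheta_{n+1}-\vartheta_n&=(T-K_n\sin\vartheta_n)/h_n+O(h_n^{-2}),\\ q_{n+1}-q_n&=T\cos\vartheta_n+O(h_n^{-1}).\end{aligned}\tag{3.1}$$

Since $K<T$, the angle increases at every step, and $|\Delta\ln h|\le C\Delta\vartheta$. Consider a bounded number of revolutions starting at $h=\gamma$. During them $h$ remains comparable to $\gamma$, and the steps in $\vartheta$ are comparable to $1/\gamma$. All estimates in this section are for $\gamma\to\infty$, uniformly over orbits.

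We first show that only the neighborhoods of resonances matter. With $G(\vartheta)=(e^{iT\cos\vartheta}-1)^{-1}$, the last line of (3.1) gives

$$e^{iq_n}=G(\vartheta_n)\big(e^{iq_{n+1}}-e^{iq_n}\big)+O(|G(\vartheta_n)|/\gamma).$$

For a fixed smooth weight $w$, summation by parts over an arc free of poles of $G$ therefore yields

$$\Big|\sum w(\vartheta_n)K_n\Big|\le C\Big(\sup|G|+\int|G'|\,d\vartheta\Big). \tag{3.2}$$

The poles are at $\cos\vartheta=v_j$. They are simple unless $v_j=\pm1$, when they are double. Approaching within a distance $d$ of a pole costs $O(d^{-1})$ or $O(d^{-2})$, respectively, in (3.2). The steps within distance $d$ number $O(\gamma d)$. Hence a simple pole contributes $O(\gamma^{1/2})$ to any partial sum, and a double pole $O(\gamma^{2/3})$. Summing (3.1), we find that $h=\gamma+O(\gamma^\beta)$ and that a revolution takes the time $2\pi\gamma(1+o(1))$.

In case (2.8), let $\eta_l$ list all the poles in increasing order. In case (2.9), let $\eta_l=\pi l$ list only the double poles, since the others contribute $o(\gamma^\beta)$. Outside the zones

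$$|\vartheta-\eta_l|\le L\gamma^{\beta-1},\qquad L\ge1, \tag{3.3}$$

the sums are $O(\gamma^\beta/L)+o(\gamma^\beta)$.

Put $c_l=\cos\eta_l$ and $\sigma_l=\sin\eta_l$, and define

$$\Psi_l=\varphi+(\sigma_l-\eta_lc_l)h-c_l(t-h\vartheta). \tag{3.4}$$

This is exactly constant between kicks. At a kick it changes by $D(\vartheta_n,\eta_l)K_n+O(1/\gamma)$, where

$$D(\vartheta,\eta)=\sin(\eta-\vartheta)-(\eta-\vartheta)\cos\vartheta\cos\eta. \tag{3.5}$$

Let $\Theta_l$ be the value of $\Psi_l$ at $\vartheta=\eta_l$, found by linear interpolation between iterates. It depends continuously on the initial point. The phase $\psi_n=q_n+\varphi-c_lnT$ equals $q_n+\varphi$ modulo $2\pi$, and

$$\psi_n-\Psi_l=h_n\big[\sin\vartheta_n-\sigma_l-(\vartheta_n-\eta_l)c_l\big]+O(1/\gamma). \tag{3.6}$$

We now evaluate $\gamma^{-\beta}\sum K_n$ over a zone, letting first $\gamma\to\infty$ and then $L\to\infty$.

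At a simple pole put $\xi=\gamma^{1/2}(\vartheta-\eta_l)$. Then (3.1) is an Euler scheme, with step $T\gamma^{-1/2}$ and an error $o(1)$ in the vector field, for

$$\dot\xi=1-\kappa\sigma_l\sin\psi,\qquad\dot\psi=-\sigma_l\xi.$$

By (3.6), $\psi=\Theta_l+o(1)$ at $\xi=0$. The scheme converges on $|\xi|\le L$, uniformly in $\Theta_l$. The limiting equations conserve $\psi+\kappa\sigma_l\cos\psi+\sigma_l\xi^2/2$, so the normalized sum tends to

$$\begin{aligned}f_l(\Theta_l)&=\int_{-\infty}^\infty\frac{\kappa\sin\psi\;d\xi}{1-\kappa\sigma_l\sin\psi}\\&=\pm|\sigma_l|^{-3/2}F_{\kappa|\sigma_l|}\big(\pm(\Theta_l+\kappa\sigma_l\cos\Theta_l)\big),\end{aligned} \tag{3.7}$$

where $\pm$ is the sign of $\sigma_l$. This is the counterpart of the scattering integral of [10,11].

At a double pole $D=O(|\vartheta-\eta_l|^3)$, so $\Psi_l=\Theta_l+o(1)$ throughout the zone. With $\xi=\gamma^{1/3}(\vartheta-\eta_l)$, (3.6) gives $\psi=\Theta_l-c_l\xi^3/6+o(1)$. The steps in $\xi$ are $T\gamma^{-2/3}(1+o(1))$, and the resulting Riemann sum tends to

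$$f_l(\Theta_l)=\kappa A\sin\Theta_l. \tag{3.8}$$

In either case, summing from the midpoint between $\eta_{l-1}$ and $\eta_l$ to the next midpoint,

$$\sum w(\vartheta_n)K_n=\gamma^\beta\big[w(\eta_l)f_l(\Theta_l)+o(1)\big]. \tag{3.9}$$

If $w(\eta_l)=0$, every partial sum is $o(\gamma^\beta)$. Since $D(\eta_l,\eta_l)=0$, we have $\Psi_l=\Theta_l+o(\gamma^\beta)$ at both midpoints.

The functions $\Psi_l-\varphi$ are linear in the two variables $h$ and $t-h\vartheta$. The determinant of two consecutive ones is $D_l=D(\eta_l,\eta_{l+1})$. In case (2.9), $D_l=\pi$. In case (2.8), the gap $d=\eta_{l+1}-\eta_l$ is less than $\pi$ and $c_lc_{l+1}\le\cos^2(d/2)$, so

$$D_l\ge2\cos^2(d/2)\,\big[\tan(d/2)-d/2\big]>0.$$

Consequently both $h$ and $\Psi_{l+1}-\varphi$ are exact linear combinations of $\Psi_l-\varphi$ and $\Psi_{l-1}-\varphi$. The coefficients repeat after each revolution.

Let $h^{(l)}$ be the value of $h$ at the midpoint preceding $\eta_l$. Use the linear relation there, and then (3.9) with $w=D(\cdot,\eta_{l+1})$ and with $w=\cos$. We obtain, with periodic coefficients $a_l$ and $b_l$,

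$$\Theta_{l+1}-\varphi=a_l(\Theta_l-\varphi)+b_l(\Theta_{l-1}-\varphi)+(h^{(l)})^\beta\big[D_lf_l(\Theta_l)+o(1)\big], \tag{3.10}$$

$$h^{(l+1)}-h^{(l)}=(h^{(l)})^\beta\big[c_lf_l(\Theta_l)+o(1)\big]. \tag{3.11}$$

The sum of $\max(c_lf_l)$ over a revolution is $S$. Indeed, in case (2.8) each speed $v_j>0$ occurs four times, with all signs of $c_l$ and $\sigma_l$. In case (2.9) there are two double poles. A revolution at high energy therefore increases $h^{2-\beta}$ by at most $[(2-\beta)S+o(1)]h$, in a time $2\pi h(1+o(1))$. Summing from the last time at which $h$ was below a large fixed value proves (2.10).

It remains to attain this bound. Given a large $N$, choose intervals $I_l$, periodic in $l$ and of length at most $2\pi$, such that $c_lf_l\ge\max(c_lf_l)-1/N$ on $I_l$ and $f_l$ has different values at its two ends. This is possible because $f_l$ is analytic and non-constant.

Call a compact arc of initial points *admissible at stage $l$* if, along it, $\Theta_{l-1}$ varies by at most $2\pi$, while $\Theta_l$ stays in one translate of $I_l$ by a multiple of $2\pi$ and reaches both its ends. On such an arc $h^{(l)}$ is constant up to a factor $1+o(1)$, by the linear relation for $h$. By (3.10), $\Theta_{l+1}$ then varies by at least a fixed positive multiple of $(h^{(l)})^\beta$. Above an energy depending only on $N$ and the parameters, this exceeds $4\pi$. By continuity, the arc contains a subarc admissible at stage $l+1$.

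To start, take at $t=0$ an arc near the first midpoint, with $h\approx\gamma$ large, on which $\Psi_0$ is constant and $\Psi_1$ varies by $\gamma^\beta$. Put $\Theta_0=\Psi_0$. Since $\Theta_1=\Psi_1+o(\gamma^\beta)$, there is a subarc admissible at stage 1. By (3.11) the energy increases on each revolution, so the induction continues indefinitely. As the energy increases we may also let $N\to\infty$ sufficiently slowly.

The nested compact arcs have a common point. Its orbit gains $(S+o(1))h^\beta$ per revolution, which completes the proof of (I).

## 4. CONFINEMENT

Now let $T<2\pi$, so that $\omega>1$. We replace the kicks by an equivalent smooth system. Let $\Pi(t)$ be smooth and even, with integral one and support inside $(-T/2,T/2)$. Extend periodically from $|t|\le T/2$ the Hamiltonian

$$H=h+K\,\Pi(t)\cos\big(\varphi+q\cos(t/h)-p\sin(t/h)\big). \tag{4.1}$$

In the interaction picture the perturbation is $K\Pi(t)\cos(q+\varphi)$. The evolution from $-T/2$ to $T/2$ is therefore exactly conjugate to (1.2) by a free rotation. Also, $H$ is invariant under the reversal $(p,t)\to(-p,-t)$.

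Fix a large energy $\gamma$, and put $\varepsilon=1/\gamma$, $(Q,P)=\varepsilon(q,p)$, $\psi=q+\varphi$ and $v=p/h$. We write $O_k$ for $\varepsilon^k$ times a function of $(\psi,Q,P,t)$ with the following properties. It is periodic in $\psi$ and $t$, smooth in $t$, and holomorphic on a fixed complex neighborhood of $\{\psi\text{ real},\ Q^2+P^2=1\}$. It is bounded there, with each of its $t$-derivatives, uniformly in $\varepsilon$.

The Poisson bracket of $O_k$ and $O_l$ is $O_{k+l+1}$. Hence the canonical transformation generated by $V=O_k$ changes $H$ into $H-(\partial_t+v\partial_\psi)V+O_{k+1}$. A harmonic $e^{i(m\psi-j\omega t)}$ can be removed whenever its coefficient can be divided by $mv-j\omega$.

We start from $H=h+K\Pi(t)\cos(\psi-vt)+O_1$. The divisors $\pm v-j\omega$ do not vanish for $j\ne0$. For $j=0$, the difference from $\kappa\cos\psi$ vanishes at $v=0$ and is divisible by $v$. One transformation thus gives $h+\kappa\cos\psi+O_1$.

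Up to $O_2$, the new remainder contains only $|m|\le2$. A second transformation removes all its time-dependent harmonics, except possibly those with $|m|=2$ and $|j|=1$. For $T<\pi$ these can be removed too. They can also be removed for $T=\pi$. Indeed, they arise from brackets of functions of $(\psi,v,t)$, and so carry the factor $\partial v/\partial p=(1-v^2)/h$, which cancels the divisors $2(v\mp1)$. We arrive at

$$H=\tilde H(q,p)+\varepsilon\big(Re^{-i\omega t}+R^*e^{i\omega t}\big)+O_2,\qquad \tilde H=h+\kappa\cos\psi+O_1. \tag{4.2}$$

Here $R=R_+(Q,P)e^{2i\psi}+R_-(Q,P)e^{-2i\psi}$, with $R=0$ for $T\le\pi$. The star denotes the holomorphic extension of the complex conjugate. The generators are odd under reversal, so the reversal symmetry is preserved.

Choose $0<\delta\le1/4$ with $\kappa^2+4\delta^2<1$. We divide a revolution, at $p\approx\pm\delta\gamma$, into two *crossing arcs*, which contain $q=0$, and two *turning arcs*, which contain $p=0$. Each takes a time $O(1/\varepsilon)$. We follow orbits for which

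$$y=\varepsilon^{-1/2}(H-\gamma)$$

lies in a fixed bounded range. To control derivatives later, we allow $q$ and $p$ to have small imaginary parts, while $t$ stays real.

Consider first the crossing arc with $p>0$. Let $u(q)$ be the time elapsed since $q=0$ on the reference orbit $\tilde H=\gamma$, and put $s=t-u(q)$. At a given $q$, $h$ differs from its reference value by $O(\varepsilon^{1/2})$. Since $v^2=1-(\mu+q^2)/h^2$ and $\dot q=v+O(\varepsilon^2)$, it follows that

$$\dot s=O(\varepsilon^{3/2}). \tag{4.3}$$

On the reference orbit $u'=(1-Q^2)^{-1/2}+\varepsilon a(Q)\cos\psi+O(\varepsilon^2)$, with $a$ smooth. Integration by parts gives $u=\gamma\arcsin Q+O(\varepsilon)$.

Integrating along the reference orbit from the beginning of the arc, define

$$b(q)=-i\omega\varepsilon^{1/2}\int^qRe^{-i\omega u}u'\,dq.$$

Up to $O(\varepsilon^{1/2})$, this is $\varepsilon^{-1/2}$ times a sum of two integrals in $Q$, with smooth amplitudes and phases $(\pm2Q-\omega\arcsin Q)/\varepsilon$. For $\pi<T<2\pi$ the stationary points satisfy $\sqrt{1-Q^2}=\omega/2<1$ and are non-degenerate. By van der Corput's lemma [17] the integrals are $O(\varepsilon^{1/2})$, uniformly in their endpoints. Thus $b$ is bounded independently of $\gamma$.

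From $dH/dt=\partial_tH$ and (4.3) we obtain

$$\frac d{dt}\big[y-b(q)e^{-i\omega s}-b^*(q)e^{i\omega s}\big]=O(\varepsilon^{3/2}).$$

Up to $o(1)$, the passage along this arc is therefore

$$(s,y)\mapsto\big(s,\ y+B\cos(\omega s-\theta)\big), \tag{4.4}$$

where $B$ and $\theta$ are real constants depending on $\gamma$, and $B$ is uniformly bounded. On the crossing arc with $p<0$ we put $s=t+u(q)$. Reversal then gives

$$(s,y)\mapsto\big(s,\ y-B\cos(\omega s+\theta)\big). \tag{4.5}$$

Next consider the turning arc with $q>0$. For $|v|\le2\delta$ the divisors $2v\pm\omega$ do not vanish. A further transformation, within $O(\varepsilon)$ of the identity, gives $H=\tilde H+O_2$ there.

With $\sigma=\sqrt{1-P^2}$, the derivative $\partial_q\tilde H=\sigma-\kappa\sin\psi+O(\varepsilon)$ is bounded away from zero. We can therefore solve $\tilde H=\mathcal E$ for $q=\tilde q(p,\mathcal E)$, holomorphically when $|\mathcal E-\gamma|$ and $|\mathrm{Im}\,p|$ are less than a small constant. The time elapsed since $p=\delta\gamma$ under $\tilde H$ is

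$$\tilde u(p,\mathcal E)=\int_p^{\delta\gamma}\partial_{\mathcal E}\tilde q\,dp.$$

Expanding $h=\gamma+\sigma(q-\gamma\sigma)+O(\varepsilon)$ turns $\tilde H=\mathcal E$ into Kepler's equation, and so

$$\partial_{\mathcal E}\tilde q=\frac1\sigma\,g_{\kappa/\sigma}\Big(\gamma\sigma+\varphi+\frac{\mathcal E-\gamma}\sigma\Big)+O(\varepsilon). \tag{4.6}$$

Insert (2.6). Its constant term contributes a quantity independent of $\mathcal E$. The other terms have exponentially decreasing amplitudes and phases $\pm n\sigma(P)/\varepsilon$, with one non-degenerate stationary point at $P=0$. Their total contribution is $O(\varepsilon^{-1/2})$, so Cauchy's estimate gives $\partial_{\mathcal E}\tilde u=O(\varepsilon^{-1/2})$. For the whole arc, stationary phase and (2.7) give

$$\tilde u(-\delta\gamma,\mathcal E)=\text{const}+\varepsilon^{-1/2}\big[F_\kappa(\mathcal E+\varphi)+o(1)\big]. \tag{4.7}$$

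This holds uniformly for complex $\mathcal E$ near $\gamma$, and may therefore be differentiated.

Along the true motion $\dot{\mathcal E}=O(\varepsilon^2)$ and $d\tilde u/dt=1+O(\varepsilon^{3/2})$. Thus $y$ and $t-\tilde u$ change by $o(1)$. Within a bounded distance of either junction, times measured from that junction by $u$ and by $\tilde u$ agree to $O(\varepsilon^{1/2})$, because they agree at $\mathcal E=\gamma$. The other turning arc is obtained by $(q,p,\varphi)\to(-q,-p,-\varphi)$. Up to $o(1)$, the two turning passages are therefore

$$(s,y)\mapsto(s+\Delta_\pm+\lambda_\pm y,\ y),\qquad\lambda_\pm=F'_\kappa(\gamma\pm\varphi), \tag{4.8}$$

with real constants $\Delta_\pm$ depending on $\gamma$.

Take a section $q=\text{const}$ at the beginning of the lower crossing arc. Composing the four passages, the return map is, up to $o(1)$,

$$\begin{aligned}y_1&=y-B\cos(\omega s+\theta),& s_1&=s+\Delta_-+\lambda_-y_1,\\ y'&=y_1+B\cos(\omega s_1-\theta),\qquad& s'&=s_1+\Delta_++\lambda_+y'.\end{aligned}\tag{4.9}$$

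We need this approximation in the $C^5$ norm. On a crossing arc $|\mathrm{Im}\,q|\le C|\mathrm{Im}\,s|$. On a turning arc, the bound on $\partial_{\mathcal E}\tilde u$ gives $|\mathrm{Im}\,p|\le C(|\mathrm{Im}\,s|+|\mathrm{Im}\,y|)+o(1)$ in terms of the entering values. In each case the energy relation controls the other coordinate. Each passage multiplies $|\mathrm{Im}\,s|+|\mathrm{Im}\,y|$ by at most a fixed factor, up to $o(1)$. By continuation in $t$, orbits starting in a sufficiently small fixed complex neighborhood of the real data never leave the domain of our estimates.

The flow between two fixed real times is holomorphic, so Cauchy's estimate makes its error $o(1)$ in $C^5$. Passing from fixed times to the section takes a bounded time, during which $\dot s$ and $\dot y$ are $O(\varepsilon^{1/2})$ with all their derivatives. Hence (4.9) holds in $C^5$ on every fixed annulus $|y|\le Y$, with $s$ taken modulo $T$.

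On the section, the Poincaré–Cartan form $p\,dq-H\,dt$ equals $-(\gamma+\varepsilon^{1/2}y)\,ds$. The true return map therefore preserves $\oint y\,ds$, and every simple closed curve going around the annulus meets its image.

We use Moser's twist theorem [18] in the following form. *For each $\lambda\ne0$ there is a positive number, independent of $\Delta$, such that any smooth map with this intersection property which lies within that $C^5$ distance of $(s,y)\mapsto(s+\Delta+\lambda y,y)$ on $|y|\le1$ has an invariant closed curve going around the annulus.*

The numbers $\lambda_\pm$ depend only on $\gamma$ modulo $2\pi$. We first choose this residue, and then let $\gamma\to\infty$ within its class.

Suppose that $\varphi$ is a multiple of $\pi$. Then $\lambda_+=\lambda_-=\lambda$, and we can make $\lambda$ non-zero and arbitrarily small. In the variable $z=\lambda y$, on $|z|\le1$, (4.9) is within $O(\lambda)$ in $C^5$ of $(s,z)\mapsto(s+\text{const}+2z,z)$. The twist theorem applies.

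Suppose instead that $\varphi$ is not a multiple of $\pi$. We show in Appendix A that there is a residue at which $\lambda_-=0$ and $\lambda_+\ne0$. Moving it slightly makes $\lambda_-$ non-zero and arbitrarily small, while $\lambda_+$ stays near a fixed non-zero value. For each $\gamma$ in this class choose $y_*$, with $|y_*|\le T/|\lambda_-|$, such that

$$\omega(\Delta_-+\lambda_-y_*)\equiv2\theta\pmod{2\pi}. \tag{4.10}$$

The two jumps in (4.9) then nearly cancel:

$$y'-y=B\cos\big(\omega s+\theta+\omega\lambda_-(y_1-y_*)\big)-B\cos(\omega s+\theta).$$

On $|y-y_*|\le1$, (4.9) is thus within $O(\lambda_-)$ in $C^5$ of an integrable map with twist $\lambda_+$. The constant in this estimate does not depend on the residue, because $B$ is uniformly bounded. The twist theorem applies again.

In both cases there are invariant curves for arbitrarily large $\gamma$. The trajectories through such a curve meet the plane $t=-T/2$ in a closed curve that winds once around the origin, lies at $h=\gamma+O(1)$, and is invariant under the period map. That map is a homeomorphism of the plane, so it preserves the union of the bounded components of the curve's complement. This proves (II).

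## CONCLUSIONS

For kicks of the form (2.2), the off-shell equations of [4] reduce exactly to the same map as the Lorentz force, with the squared mass an affine function of the energy. When the mean electric field is weaker than the magnetic field, confinement of all orbits is decided by the single condition $kcT_0<2\pi$. This threshold does not depend on the kick strength, the mass or the guiding center. At and above it, the fastest possible growth is given exactly by (2.10). For $\alpha\neq0$ the mass is then unbounded too, and for $\alpha<0$ the escaping orbits become spacelike.

The escaping orbits start at high energy, so they are compatible with the bounded central web found in [2]. We have not determined their measure, or when they can be reached from that web. The cases $\kappa\ge1$ and $C_0\le0$, and the effect of radiation reaction, are not treated here.

## Appendix A

We show that the zeros of $F'_\kappa$ lie in an open half of the circle. Watson's formula ([16], §8.5) states that, for $0<\kappa<1$,

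$$J_n(n\kappa)=\frac1\pi\int_0^\pi e^{-n\Phi(\theta,\kappa)}d\theta,\qquad\Phi(\theta,\kappa)\ge\Phi(0,\kappa)>0, \tag{A.1}$$

with $\Phi$ independent of $n$. Borghi [19] used it to sum Bessel's solution of Kepler's equation. Together with $n^{-1/2}=\int_0^\infty e^{-nx}(\pi x)^{-1/2}dx$, it gives

$$n^{-1/2}J_n(n\kappa)=\int r^n\,d\nu(r),$$

where $\nu$ is a positive measure on $(0,r_0]$, with $r_0<1$ and $\int r\,d\nu<\infty$. Putting $x=U-\pi/2$ in (2.7), we find

$$F'_\kappa(U)=-2\sqrt{2\pi}\,\mathrm{Im}\big[e^{-i\pi/4}\Lambda(e^{ix})\big],\qquad\Lambda(z)=\int\frac{rz}{(1-rz)^2}\,d\nu(r). \tag{A.2}$$

For $0<x<\pi$, the argument of the integrand is $x-2\arg(1-re^{ix})$, which lies between $x$ and $x+\pi$. Its reciprocal has imaginary part $(r-1/r)\sin x<0$, so the argument in fact lies in $(x,\pi)$. This sector is convex, and hence $x<\arg\Lambda<\pi$.

It follows that $F'_\kappa\ne0$ for $\pi/4\le x<\pi$. By conjugation the same holds for $-\pi<x\le-3\pi/4$. It holds at $x=\pi$ because $\Lambda(-1)<0$. All zeros therefore lie in the open half circle $-3\pi/4<x<\pi/4$.

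The zero set is finite and non-empty, since $F_\kappa$ is periodic, analytic and non-constant. Its centroid is not the center of the circle, so no non-trivial rotation maps it into itself. If $\varphi$ is not a multiple of $\pi$, there is thus a zero $U_0$ with $F'_\kappa(U_0+2\varphi)\ne0$. The residue $\gamma\equiv U_0+\varphi$ has $\lambda_-=0$ and $\lambda_+\ne0$, as required in Section 4.
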